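\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Lee's formula for multinorm-one tori]
{A short proof of Lee's formula for the Tate--Shafarevich groups of
multinorm-one tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
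T.-Y. Lee determined the groups $\Sha^2(k,\hat T)$ and
$\Sha^2_\omega(k,\hat T)$ for the multinorm-one torus $T$ of a product of
cyclic $p$-extensions of a global field $k$. We give a short proof of this
theorem. Both groups are described by congruences between pairs of
coordinates, and each congruence is read off from a relation
$\chi=\alpha+\beta$ between three Galois characters.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_0,\dots,K_m$ be finite separable extensions of a global field $k$,
and put $L=K_0\times\dots\times K_m$. The equation $N_{L/k}(t)=1$ defines a
torus $T$, with character module $\hat T$. Write $\Sha^2(k,\hat T)$
(resp.\ $\Sha^2_\omega(k,\hat T)$) for the group of classes in
$H^2(k,\hat T)$ that vanish at all (resp.\ almost all) places of $k$. The
first group controls the Hasse principle for the equations $N_{L/k}(t)=c$,
and the quotient of the second by the first controls weak approximation.

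When $K_0/k$ is cyclic, Bayer-Fluckiger, Lee and Parimala \cite{BLP}
described $\Sha^2(k,\hat T)$ in terms of coverings of the set of places.
Starting from this description, Lee \cite[Theorem 6.5]{Lee} found the
structure of both groups when all the $K_i$ are cyclic of $p$-power degree.
The answer involves two families of invariants, the \emph{patching degrees}
and the \emph{degrees of freedom}. The formula is surveyed, and made
effective for Kummer extensions, in \cite{HHLY}. For related descriptions of
these groups under weaker hypotheses, see \cite{M}, \cite{BL} and
\cite{LOY}. The only earlier proof of the formula known to us is the
original one. It sorts the $K_i$ by their intersections with $K_0$, finds
generators for each subfamily by induction, and patches the results by a
further induction and a comparison of the patching degrees.

The proof given here needs no patching. It rests on the fact that the
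subgroups of a cyclic $p$-group form a chain. Because of this, a system of
congruences in such a group is solvable as soon as any two of them are
compatible, so the local conditions break up into conditions on triples
$(K_0,K_i,K_j)$. One short lemma on characters analyses a triple. Lee's
invariants then appear as bounds for differences of coordinates, and one
change of coordinates gives the formula. The two groups are treated
simultaneously.

The theorem, the invariants and the generators in
Proposition~\ref{generators} are due to Lee. So is the idea of extracting
bicyclic fields from pairs of coordinates: Lemma~\ref{triple} takes the
place of the results on cyclic extensions in \cite[\S3]{Lee}. The first
half of the proof of Proposition~\ref{congruences} is a direct derivation
of the description in \cite{BLP}, which is also expressed through
characters in \cite{LOY}. Groups defined by pairwise congruences, and
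their triangular generating sets, have been studied under the name of
generalized splines \cite{BT,PSTW}. No result of these papers is used in
our proof.

Section 2 fixes the notation. Section 3 reduces the problem to congruences,
and Section 4 contains the lemma on three characters. In Section 5 we recall
Lee's invariants and compare them with the congruences. The formula is
stated and proved in Section 6, and Section 7 gives an example.

\section{Notation and definitions}

Let $p$ be a prime, $m\geq2$ and $\cI=\{1,\dots,m\}$. As in \cite{Lee}, each
$K_i$ is a cyclic extension of degree $p^{\epsilon_i}$ in a fixed separable
closure of $k$, the number $\epsilon_0$ is the least of the $\epsilon_i$,
and $\bigcap_{i=0}^mK_i=k$.

Fix a subset $\Sigma$ of the set $\Omega_k$ of places of $k$. Let
$\Sha^\Sigma$ be the group of classes in $\Sha^2_\omega(k,\hat T)$ that
vanish at every $v\in\Sigma$. Thus
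\[
\Sha^{\emptyset}=\Sha^2_\omega(k,\hat T),\qquad
\Sha^{\Omega_k}=\Sha^2(k,\hat T).
\]

\subsection{Characters}
For a field $F$ put $X(F)=H^1(F,\Q/\Z)=H^2(F,\Z)$. We use three classical
facts about global fields.
\begin{itemize}
\item (Chebotarev) If $F$ is global, an element of $X(F)$ that vanishes at
almost all places is zero.
\item (Tate; see \cite[\S6]{Se}) $H^3(k,\Z)=H^2(k,\Q/\Z)=0$.
\item (Poitou--Tate; see \cite[\S8.6]{NSW}) The finite groups
$\Sha^1(k,T)$ and $\Sha^2(k,\hat T)$ are dual to each other.
\end{itemize}

A finite abelian extension $M/k$ corresponds to the subgroup
$B=\ker(X(k)\to X(M))$, which is the dual of $\Gal(M/k)$. This
correspondence preserves inclusions and intersections, and turns composita
into sums. Write $\chi\mapsto\chi^v$ for the map $X(k)\to X(k_v)$. For every
place $w$ of $M$ above $v$ we have $B^v=\ker(X(k_v)\to X(M_w))$, and this
group is the dual of $\Gal(M_w/k_v)$. We call $B$, or $M$,
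\emph{$\Sigma$-cyclic} if $B^v$ is cyclic for all $v\in\Sigma$. This
property passes to subgroups. For $\Sigma=\Omega_k$ it is the property
called \emph{locally cyclic} in \cite{Lee}.

Let $A_i\subset X(k)$ correspond to $K_i$. For $0\leq d\leq\epsilon_i$, let
$A_i(d)$ be its subgroup of order $p^d$ and $K_i(d)$ the corresponding
field. For $C\subseteq\cI$, the group $A_C(d)=\sum_{i\in C}A_i(d)$
corresponds to the compositum $M_C(d)$ of the $K_i(d)$, $i\in C$. A
condition involving these objects includes the requirement that they be
defined.

\subsection{Classes}
Put $p^{e_{i,j}}=|A_i\cap A_j|$ and $r_i=e_{0,i}$. The subgroups of $A_s$
form a chain, so $e_{i,j}\geq\min\{e_{i,s},e_{s,j}\}$ for all $i,j,s$. It
follows that
\begin{equation}\label{ultra}
e_{i,j}\geq\min\{r_i,r_j\},\quad\text{with equality if }r_i\neq r_j.
\end{equation}
Let $U_r=\{i\in\cI: r_i=r\}$, and define $U_{\leq r}$ and $U_{>r}$
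similarly. Let $\cR=\{r:U_r\neq\emptyset\}$. Since $\bigcap K_i=k$, we have
$0\in\cR$, and we number the fields so that $1\in U_0$.

For $l\geq 0$, the relation ``$i=j$ or $e_{i,j}\geq l$'' is an equivalence
relation on $U_r$. Its equivalence classes are called \emph{$l$-classes}. A
\emph{class} is an $l$-class of $U_r$ for some $l$ and some $r\in\cR$. The
sets $U_r$ and the singletons are classes, and any two classes are nested or
disjoint.

Let $\cC_r$ be the set of classes in $U_r$ with at least two elements. The
\emph{level} of $c\in\cC_r$ is
\[
L(c)=\min\{e_{i,j}: i,j\in c,\ i\neq j\}\geq r.
\]
Such a class $c$ is an $L(c)$-class. The $(L(c)+1)$-classes contained in it
are its \emph{children}, and we write $n(c)$ for their number. Each class
$b\subsetneq U_r$ is a child of exactly one class $b^+$. We also put
$U_r^+=\cI$.

\section{Preliminaries on algebraic tori}

For $i\in\cI$ and $v\in\Omega_k$ put
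\[
H_{i,v}=\{\chi\in A_0:\chi^v\in A_i^v\}.
\]
For $i\neq j$ in $\cI$, let $E_{i,j}$ be the set of $\chi\in A_0$ that lie
in $H_{i,v}\cup H_{j,v}$ for almost all $v$ and for all $v\in\Sigma$. A
union of two subgroups of $A_0$ is a subgroup, so $E_{i,j}$ is a subgroup
of $A_0$. It contains $A_0(r_i)$ and $A_0(r_j)$. Define
\[
P=\{x\in A_0^{\cI}: x_i-x_j\in E_{i,j}\text{ for all }i\neq j\}.
\]
This group contains the diagonal $D$ and the group
$N=\prod_{i\in\cI}A_0(r_i)$.

\begin{prop}\label{congruences}
There is an isomorphism $\Sha^\Sigma\simeq P/(D+N)$.
\end{prop}

\begin{proof}
Consider the exact sequence
$0\to\Z\to\bigoplus_{i=0}^m\Z[\Gal(K_i/k)]\to\hat T\to0$. By Shapiro's lemma
and Tate's theorem it gives a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
X(k)&\to&\bigoplus_i X(K_i)&\to&H^2(k,\hat T)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
X(k_v)&\to&\bigoplus_i\bigoplus_{w\mid v}X(K_{i,w})&\to&H^2(k_v,\hat T).
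\end{array}
\]
For $x\in A_0^\cI$, let $\rho(x)\in H^2(k,\hat T)$ be the image of
$(0,x_1|_{K_1},\dots,x_m|_{K_m})$. By the first row, $\ker\rho=D+N$. By the
second, $\rho(x)$ vanishes at $v$ if and only if
\begin{equation}\label{local}
\text{there is $\theta\in A_0$ with $x_i-\theta\in H_{i,v}$ for all
$i\in\cI$.}
\end{equation}

We claim that the image of $\rho$ contains $\Sha^2_\omega(k,\hat T)$. Let
$(\psi_0,\dots,\psi_m)$ represent an element of this group. For almost all
$v$, the localizations of all the $\psi_i$ above $v$ come from a single
$\theta_v\in X(k_v)$. Hence, for $\sigma\in\Gal(K_0/k)$, the character
$\sigma\psi_0-\psi_0$ vanishes almost everywhere, and so is zero. Since
$K_0/k$ is cyclic, $H^2(\Gal(K_0/k),\Q/\Z)=0$, and by inflation-restriction
$\psi_0$ comes from $X(k)$. We may therefore assume that $\psi_0=0$. Then
$\theta_v\in A_0^v$, so $\psi_i|_{K_0K_i}$ vanishes almost everywhere and is
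zero. Thus $\psi_i$ is a character of the subgroup $\Gal(K_0K_i/K_i)$ of
$\Gal(K_0/k)$, and it extends to some $x_i\in A_0$. This proves the claim.

It remains to see that $\rho^{-1}(\Sha^\Sigma)=P$. Condition \eqref{local}
implies
\[
x_i-x_j\in H_{i,v}\cup H_{j,v}\quad\text{for all }i,j\in\cI.
\]
Conversely, if this holds, choose $j$ for which $H_{j,v}$ is smallest. Then
$\theta=x_j$ satisfies \eqref{local}.
\end{proof}

\begin{remark}\label{G}
Put $G^\Sigma=P/N$. A generator $\chi_0$ of $A_0$ identifies $A_0^\cI/N$
with $\bigoplus_i\Z/p^{\epsilon_0-r_i}\Z$. For $x=(a_i\chi_0)$, condition
\eqref{local} asks for an integer $n$ such that, for each $i$, the subfield
of $K_0$ cut out by $(a_i-n)\chi_0$ splits over the completions of $K_i$
above $v$. This is the condition $v\in\bigcup_n\Omega(I_n(a))$ of
\cite{BLP,Lee}. So $G^{\emptyset}$ and $G^{\Omega_k}$ are the groups denoted
by $G_\omega(K_0,K')$ and $G(K_0,K')$ in \cite{Lee}.
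\end{remark}

\section{Preliminaries on cyclic extensions}

\begin{lemma}\label{triple}
Let $i\neq j$ be in $\cI$. Then $E_{i,j}\subseteq A_i+A_j$. Suppose that
$\chi\in A_0$ has order $p^d$ and that $\chi=\alpha+\beta$ with
$\alpha\in A_i$ and $\beta\in A_j$.
\begin{enumerate}
\item We have $\chi\in E_{i,j}$ if and only if the group
$\langle\alpha,\beta\rangle=\langle\chi,\alpha\rangle
=\langle\chi,\beta\rangle$ is $\Sigma$-cyclic.
\item If $d>r_i$, then $\beta$ has order $p^{d+e_{i,j}-r_i}$. If $d>r_j$,
then $\alpha$ has order $p^{d+e_{i,j}-r_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction to $K_iK_j$ of an element of $E_{i,j}$ vanishes almost
everywhere, and so is zero. Hence $E_{i,j}\subseteq A_i+A_j$.

(1) If $\chi^v$ lies in $A_i^v$ or in $A_j^v$, then that cyclic group
contains both $\alpha^v$ and $\beta^v$. Conversely, if the $p$-group
$\langle\alpha^v,\beta^v\rangle$ is cyclic, then $\alpha^v$ or $\beta^v$
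generates it, and $\chi^v$ lies in $A_i^v$ or in $A_j^v$. So
$\chi\in H_{i,v}\cup H_{j,v}$ if and only if
$\langle\alpha,\beta\rangle^v$ is cyclic. The latter holds at every place
unramified in $K_iK_j$, hence almost everywhere.

(2) Modulo $A_i$, the character $\beta$ equals $\chi$, so it has order
$p^{d-r_i}>1$ there. In particular $\langle\beta\rangle$ is not contained in
$A_i\cap A_j$. Therefore it contains this group, which has order
$p^{e_{i,j}}$, and the order of $\beta$ is $p^{d-r_i}p^{e_{i,j}}$. The
statement on $\alpha$ is symmetric.
\end{proof}

\section{Patching degrees and degrees of freedom}

\subsection{Definitions}
The following definitions are Lee's, with ``$\Sigma$-cyclic'' in place of
``locally cyclic''.

\begin{defn}\label{defDelta}
Let $r\in\cR$. The \emph{algebraic patching degree} $\Delta_r^\omega$ is the
largest $d\leq\epsilon_0$ such that
\[
K_j(d)\subseteq K_0(d)K_i(d)\quad
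\text{whenever $r_i<r_j$ and $r\in\{r_i,r_j\}$.}
\]
The \emph{patching degree} $\Delta_r^\Sigma$ is the largest
$d\leq\Delta_r^\omega$ such that $K_0(d)M_{U_{>r}}(d)$ is $\Sigma$-cyclic
and, if $r>0$, so is $K_0(d)M_{U_r}(d)$.
\end{defn}

\begin{defn}\label{deff}
The \emph{algebraic degree of freedom} $f_c^\omega$ of $c\in\cC_r$ is
defined recursively as the largest $f$ such that
\begin{enumerate}
\item $f\leq\Delta_r^\omega$ if $c=U_r$, and $f\leq f^\omega_{c^+}$
otherwise;
\item the field $M_c(f+L(c)-r)$ contains $K_0(f)$ and is a subfield of a
bicyclic extension (that is, its Galois group can be generated by two
elements).
\end{enumerate}
The \emph{degree of freedom} $f_c^\Sigma$ is the largest $f\leq f_c^\omega$
such that $M_c(f+L(c)-r)$ is $\Sigma$-cyclic.
\end{defn}

The values $d=r$ and $f=r$ satisfy all these conditions, so the four numbers
exist and are at least $r$. For $\Sigma=\emptyset$ we have
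$\Delta_r^\Sigma=\Delta_r^\omega$ and $f_c^\Sigma=f_c^\omega$. For
$\Sigma=\Omega_k$ we get the numbers that Lee denotes by $\Delta_r$ and
$f_c$.

\subsection{Elements of $P$}
For $\chi\in A_0$ and $b\subseteq\cI$, let $\chi\one_b\in A_0^\cI$ have
coordinates $\chi$ on $b$ and $0$ elsewhere. It lies in $P$ if and only if
$\chi\in E_{i,j}$ whenever exactly one of $i,j$ is in $b$.

\begin{prop}\label{generators}
Let $r\in\cR$.
\begin{enumerate}
\item If $\chi$ generates $A_0(\Delta_r^\Sigma)$, then
$\chi\one_{U_r}\in P$.
\item If $b$ is a child of $c\in\cC_r$ and $\chi$ generates
$A_0(f_c^\Sigma)$, then $\chi\one_b\in P$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that exactly one of $i,j$ is in $U_r$, and name them so that
$r_i<r_j$. Then $e_{i,j}=r_i$ by \eqref{ultra}. For $t=\Delta_r^\omega$ we
have $A_i(t)+A_j(t)\subseteq A_i(t)+A_0(t)$. Both sides have order
$p^{2t-r_i}$, so they are equal, and
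\begin{equation}\label{sum1}
A_0(\Delta_r^\omega)\subseteq A_i+A_j.
\end{equation}
Write $\chi=\alpha+\beta$ accordingly, and put $d=\Delta_r^\Sigma$. If
$d\leq r_i$, then $\chi\in A_0(r_i)\subseteq E_{i,j}$. Otherwise
$\langle\chi,\beta\rangle=A_0(d)+A_j(d)$ by Lemma~\ref{triple}(2). This
group is $\Sigma$-cyclic by Definition~\ref{defDelta}, so $\chi\in E_{i,j}$
by Lemma~\ref{triple}(1).

(2) Put $f=f_c^\Sigma$, and let $i\in b$ and $j\notin b$. We first show that
\begin{equation}\label{sum2}
\chi\in A_i+A_j\qquad\text{and}\qquad e_{i,j}-r_j\leq L(c)-r.
\end{equation}
If $j\notin U_r$, this follows from \eqref{sum1} and \eqref{ultra}, since
$f\leq\Delta_r^\omega$. Let $j\in U_r$. Then $e_{i,j}\leq L(c)$, and the
$e_{i,j}$-class $c'$ of $i$ contains $c$ and $j$ and has level $e_{i,j}$.
Put $t=f^\omega_{c'}+L(c')-r$. The group $A_{c'}(t)$ is generated by two
elements. Its cyclic subgroup $A_i(t)$ has maximal order, hence is a direct
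summand, so $A_{c'}(t)/A_i(t)$ is cyclic. This quotient is therefore equal
to the largest of the images of the $A_s(t)$, $s\in c'$. As $e_{i,j}$ is
minimal, that is the image of $A_j(t)$. Thus
$\chi\in A_0(f^\omega_{c'})\subseteq A_{c'}(t)=A_i(t)+A_j(t)$, which proves
\eqref{sum2}.

If $f\leq r_j$, then $\chi\in A_0(r_j)\subseteq E_{i,j}$. Otherwise write
$\chi=\alpha+\beta$ with $\alpha\in A_i$ and $\beta\in A_j$. By
Lemma~\ref{triple}(2) and \eqref{sum2}, $\alpha$ lies in the
$\Sigma$-cyclic group $A_c(f+L(c)-r)$. So does $\chi$, as we see on
multiplying the inclusion $A_0(f_c^\omega)\subseteq A_c(f_c^\omega+L(c)-r)$
by $p^{f_c^\omega-f}$. Hence $\chi\in E_{i,j}$ by Lemma~\ref{triple}(1).
\end{proof}

\subsection{Bounds for differences of coordinates}

\begin{lemma}\label{colour}
Let $x\in P$, $r\in\cR$ and $r<d\leq\epsilon_0$. Let $(C,t)$ be either
$(\cI,d)$, or $(c,d+L(c)-r)$ with $c\in\cC_r$. Suppose that the $x_i$ with
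$i\in C\cap U_{\leq r}$ are not all congruent modulo $A_0(d-1)$. Then
$B_i=A_0(d)+A_i(t)$ is defined for every $i\in C$. For all $i,j\in C$ with
$r_i\leq r\leq r_j$,
\begin{equation}\label{star}
B_j\subseteq B_i\quad\text{and}\quad B_j\text{ is $\Sigma$-cyclic.}
\end{equation}
\end{lemma}

\begin{proof}
Call the residue of $x_i$ modulo $A_0(d-1)$ the \emph{colour} of $i$. We
first prove \eqref{star} for all $i,j\in C$ of different colours with
$r_i\leq r_j$.

If $r_j\geq d$, then $(C,t)=(\cI,d)$ and $B_j=A_0(d)$, so \eqref{star} is
clear. Assume $r_j<d$. The element $x_i-x_j$ of $E_{i,j}$ has order at least
$p^d$, so $E_{i,j}$ contains a generator $\chi$ of $A_0(d)$. Put
$u=d+e_{i,j}-r_i$, and note that $u\geq t$. By Lemma~\ref{triple} we have
$\chi=\alpha+\beta$, where $\beta\in A_j$ has order $p^u$, $\alpha\in A_i$
has order $p^{u-(r_j-r_i)}$, and $\langle\chi,\beta\rangle$ is
$\Sigma$-cyclic. The groups $B_i$ and $B_j$ are defined: either
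$t=d\leq\epsilon_0$, or $r_i=r_j$ and both $\alpha$ and $\beta$ have order
$p^u$. Now $A_j(t)$ is generated by
\[
p^{u-t}\beta=p^{u-t}\chi-p^{u-t}\alpha\in B_i,
\]
and $B_j\subseteq\langle\chi,\beta\rangle$. This gives \eqref{star}. As two
colours occur in $C$, we have also shown that every $B_i$ is defined.

Now let $i,j\in C$ have the same colour, with $r_i\leq r\leq r_j$. Choose
$s\in C\cap U_{\leq r}$ of another colour. By the first case, $B_j$ is
$\Sigma$-cyclic and contained in $B_s$, and one of $B_i,B_s$ contains the
other. The larger of these two is cyclic modulo $A_0(d)$ and contains both
$B_i$ and $B_j$. Hence $B_i$ and $B_j$ are nested. Since $r_i\leq r_j$, we
have $|B_j|\leq|B_i|$, and so $B_j\subseteq B_i$.
\end{proof}

\begin{prop}\label{bounds}
Let $x\in P$ and $r\in\cR$.
\begin{enumerate}
\item If $i,j\in U_{\leq r}$, then $x_i-x_j\in A_0(\Delta_r^\Sigma)$.
\item If $c\in\cC_r$ and $i,j\in c$, then $x_i-x_j\in A_0(f_c^\Sigma)$.
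\end{enumerate}
\end{prop}

\begin{proof}
Let $p^d$ be the order of $x_i-x_j$. We may assume that $d>r$.

(1) Apply Lemma~\ref{colour} to $(\cI,d)$. The inclusions in \eqref{star}
give $d\leq\Delta_r^\omega$. Moreover, the $B_s$ with $s\in U_r$ are all
equal to one $\Sigma$-cyclic group, and it contains $B_s$ for
$s\in U_{>r}$. Hence $d\leq\Delta_r^\Sigma$.

(2) Apply Lemma~\ref{colour} to $(c,t)$ with $t=d+L(c)-r$. The $B_s$ with
$s\in c$ are all equal to one $\Sigma$-cyclic group $B$, of order
$p^{d+t-r}=p^{2t-L(c)}$. If $s,s'\in c$ are distinct and $e_{s,s'}=L(c)$,
then $A_s(t)+A_{s'}(t)$ has the same order. Therefore $A_c(t)=B$, and $f=d$
satisfies Definition~\ref{deff}(2) for $c$. The same argument applies to
every class containing $c$, and $d\leq\Delta_r^\omega$ by (1). Descending
from $U_r$ to $c$, we get $d\leq f_c^\omega$. Since $B$ is $\Sigma$-cyclic,
$d\leq f_c^\Sigma$.
\end{proof}

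\section{The computation of $\Sha^2_\omega(k,\hat T)$ and
$\Sha^2(k,\hat T)$}

\begin{theo}[Lee]\label{main}
For every $\Sigma\subseteq\Omega_k$ we have
$G^\Sigma\simeq\Z/p^{\epsilon_0}\Z\oplus\Sha^\Sigma$ and
\[
\Sha^\Sigma\simeq
\bigoplus_{r\in\cR\setminus\{0\}}\Z/p^{\Delta_r^\Sigma-r}\Z\ \oplus\
\bigoplus_{r\in\cR}\ \bigoplus_{c\in\cC_r}
\bigl(\Z/p^{f_c^\Sigma-r}\Z\bigr)^{n(c)-1}.
\]
In particular, the right-hand side formed with $\Delta_r^\omega$ and
$f_c^\omega$ is isomorphic to $\Sha^2_\omega(k,\hat T)$. Formed with
$\Delta_r$ and $f_c$, it is isomorphic to $\Sha^2(k,\hat T)$ and to
$\Sha^1(k,T)$.
\end{theo}

Lee states the cases $\Sigma=\emptyset$ and $\Sigma=\Omega_k$. There the
last sum runs over all $l\geq L(U_r)$ and all $l$-classes $c$ of $U_r$, with
exponent $n_{l+1}(c)-1$, where $n_{l+1}(c)$ is the number of $(l+1)$-classes
in $c$. This exponent is zero unless $c\in\cC_r$ and $l=L(c)$, so the two
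sums agree, as noted in \cite[\S2]{HHLY}.

\begin{proof}
Let $\cB$ be the set of classes $b$ with $\min b\neq\min b^+$. It consists
of the $U_r$ with $r\neq0$, together with $n(c)-1$ children of each
$c\in\bigcup_r\cC_r$. Every $j\geq2$ is the minimum of exactly one member of
$\cB$, namely the largest class with minimum $j$. Hence $|\cB|=m-1$. For
$b\in\cB$ contained in $U_r$, put $r_b=r$, and put $g_b=\Delta_r^\Sigma$ if
$b=U_r$ and $g_b=f_{b^+}^\Sigma$ otherwise.

For $x\in A_0^\cI$ and $b\in\cB$, let $y_b=x_{\min b}-x_{\min b^+}$. A
telescoping sum along the chain of classes containing a given index shows
that
\begin{equation}\label{expansion}
x=x_1\one_\cI+\sum_{b\in\cB}y_b\one_b.
\end{equation}
So the homomorphism
\[
\Phi:A_0^\cI\to A_0\times A_0^{\cB},\qquad x\mapsto(x_1,(y_b)_b)
\]
is injective. Both groups have the same order, so $\Phi$ is bijective, and
\eqref{expansion} gives its inverse. We have
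\begin{gather*}
\Phi(P)=A_0\times\prod_{b\in\cB}A_0(g_b),\\
\Phi(N)=0\times\prod_{b\in\cB}A_0(r_b),\qquad \Phi(D)=A_0\times0.
\end{gather*}
For $P$, the inclusion $\subseteq$ is Proposition~\ref{bounds} and the
inclusion $\supseteq$ is Proposition~\ref{generators}. For $N$, the
inclusion $\subseteq$ holds because $r_1=0$ and
$\min b^+\in U_{\leq r_b}$, and the inclusion $\supseteq$ holds because
$b\subseteq U_{r_b}$. The equality for $D$ is clear.

By Proposition~\ref{congruences} it follows that
\[
\Sha^\Sigma\simeq\prod_{b\in\cB}A_0(g_b)/A_0(r_b)
\qquad\text{and}\qquad
G^\Sigma=P/N\simeq A_0\times\Sha^\Sigma .
\]
The statement on $\Sha^1(k,T)$ follows by duality.
\end{proof}

\begin{remark}
The maps $\rho$ and $\Phi$ do not depend on $\Sigma$. Hence the quotient
$\Sha^2_\omega(k,\hat T)/\Sha^2(k,\hat T)$ is isomorphic to
\[
\bigoplus_{r\in\cR\setminus\{0\}}\Z/p^{\Delta_r^\omega-\Delta_r}\Z\ \oplus\
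\bigoplus_{r\in\cR}\ \bigoplus_{c\in\cC_r}
\bigl(\Z/p^{f_c^\omega-f_c}\Z\bigr)^{n(c)-1}.
\]
\end{remark}

\section{An example}

In practice one can work directly with the groups $E_{i,j}$. We illustrate
this by combining the fields of two examples in \cite{Lee}. Let $k=\Q(i)$,
and let $\chi$ and $\psi$ be the quartic Kummer characters of $13$ and $17$.
Take
\[
A_0=\langle\chi\rangle,\quad A_1=\langle\psi\rangle,\quad
A_2=\langle\chi+\psi\rangle,\quad A_3=\langle\chi+2\psi\rangle,
\]
so that $U_0=\{1,2\}$ and $U_1=\{3\}$. The relations for the pairs $(1,2)$,
$(1,3)$ and $(2,3)$ are
\[
\chi=-\psi+(\chi+\psi)=-2\psi+(\chi+2\psi)=2(\chi+\psi)-(\chi+2\psi).
\]
For $\Sigma=\emptyset$ every $E_{i,j}$ is therefore equal to $A_0$, and
$\Sha^2_\omega(k,\hat T)\simeq\Z/4\Z\oplus\Z/2\Z$.

Now let $\Sigma=\Omega_k$. The group $\langle\chi,2\psi\rangle$ is locally
cyclic, because $17$ is a square in $\Q_2$ and in $\Q_{13}$, and $13$ is a
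fourth power in $\Q_{17}$. The group $\langle\chi,\psi\rangle$ is not: at a
place above $13$, the character $\chi$ is totally ramified, while $\psi$ is
unramified and nonzero. By Lemma~\ref{triple}, $E_{1,3}=E_{2,3}=A_0$ and
$E_{1,2}=\langle2\chi\rangle$. Thus
$\Sha^2(k,\hat T)\simeq(\Z/2\Z)^2$. In the notation of Theorem~\ref{main},
$\Delta_1^\omega=\Delta_1=2$, $f^\omega_{U_0}=2$ and $f_{U_0}=1$.

\begin{thebibliography}{HHLY}

\bibitem[BL]{BL} E. Bayer-Fluckiger and T.-Y. Lee,
\emph{Norm tori of \'etale algebras and unramified Brauer groups},
arXiv:2110.05993.

\bibitem[BLP]{BLP} E. Bayer-Fluckiger, T.-Y. Lee and R. Parimala,
\emph{Hasse principles for multinorm equations},
Adv. Math. \textbf{356} (2019), 106818.

\bibitem[BT]{BT} N. Bowden and J. Tymoczko,
\emph{Splines mod $m$}, arXiv:1501.02027.

\bibitem[HHLY]{HHLY} J.-H. Huang, F.-Y. Hung, P.-X. Liang and C.-F. Yu,
\emph{Computing Tate-Shafarevich groups of multinorm one tori of Kummer
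type}, arXiv:2211.11249.

\bibitem[Lee]{Lee} T.-Y. Lee,
\emph{The Tate-Shafarevich groups of multinorm-one tori},
J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1912.09823.
Numbers refer to the journal version.

\bibitem[LOY]{LOY} P.-X. Liang, Y. Oki and C.-F. Yu,
\emph{Cohomological properties of multinorm-one tori}, arXiv:2310.20133.

\bibitem[M]{M} A. Macedo,
\emph{On the obstruction to the Hasse principle for multinorm equations},
arXiv:1912.11941.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[PSTW]{PSTW} M. Philbin, L. Swift, A. Tammaro and D. Williams,
\emph{Splines over integer quotient rings}, arXiv:1706.00105.

\bibitem[Se]{Se} J.-P. Serre,
\emph{Modular forms of weight one and Galois representations},
in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\end{thebibliography}

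\end{document}
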